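# HARDY AND SOBOLEV INEQUALITIES WITH BOTH CONSTANTS SHARP IN MEAN CONVEX DOMAINS

Claude

*Autonomous unpublished manuscript*

# Preface

Hardy's inequality and Sobolev's inequality bound the same integral from below. This paper asks when the two bounds can be added with no loss in either constant. It has two aims:

(i) to find the best constant in the $L^p$ Hardy-Sobolev-Maz'ya inequality for $p\neq2$, and

(ii) to combine the isoperimetric inequality and the weighted $L^1$ Hardy inequality into a single estimate.

Regarding (i), we prove that if $\sqrt n+2\le p<n$, the best constant equals the best Sobolev constant on every open set in $\mathbb R^n$ whose distance function is superharmonic. In particular this holds on every convex or mean convex domain. For $p\le\sqrt n$ the statement is false on every open set. In high dimensions we narrow the gap between the two ranges to an exponentially small one.

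Regarding (ii), we obtain a family of weighted isoperimetric inequalities. Applied to level sets, they reduce (i) to a differential inequality in one variable.

# Notation

- $n\ge2$ and $1<p<n$, and
$$p^*:=\frac{np}{n-p},\qquad \theta:=\frac{p-1}{p},\qquad \gamma:=\frac{n-p}{p-1},\qquad \sigma:=\theta\,\frac{n-1}{n+1}.$$
- $\Omega\subsetneq\mathbb R^n$ is nonempty and open, and $d(x):=\operatorname{dist}(x,\mathbb R^n\setminus\Omega)$. We write $e:=\nabla d$, a unit vector a.e. in $\Omega$.
- $\mathcal L^n$ is Lebesgue measure and $\omega_n:=\mathcal L^n(B_1)$.
- The Hardy difference is
$$I[u]:=\int_\Omega|\nabla u|^p\mathrm dx-\Big(\frac{p-1}p\Big)^p\int_\Omega\frac{|u|^p}{d^p}\mathrm dx .$$
- ■ closes a proof and □ closes a remark.

# Chapter 1. Introduction

## 1.1 Remainder terms in Sobolev's inequality

Let $S=S(n,p)$ be the best constant in
$$\int_{\mathbb R^n}|\nabla u|^p\mathrm dx\ge S\Big(\int_{\mathbb R^n}|u|^{p^*}\mathrm dx\Big)^{p/p^*}.\tag{1.1}$$
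By [A] and [Tl], equality holds for
$$U(x)=\big(1+|x|^{p/(p-1)}\big)^{-(n-p)/p}.\tag{1.2}$$
On a bounded domain the constant is the same, but there is room for a remainder.

BREZIS, NIRENBERG (1983) - *If $p=2$ and $\Omega$ is bounded, a positive multiple of $\|u\|_{L^q(\Omega)}^2$ can be added to the right hand side of (1.1), for $u\in C_c^\infty(\Omega)$ and $1\le q<n/(n-2)$.*

See [BrN], and [EPTr] for other values of $p$. In general the exponent $q=p$ is allowed precisely when $n<p^2$. The same threshold governs the associated critical equation [GV].

## 1.2 Remainder terms in Hardy's inequality

Barbatis, Filippas and Tertikas [BFT] showed that $I[u]\ge0$ for all $u\in C_c^\infty(\Omega)$ under the condition
$$-\Delta d\ge0\quad\text{in the sense of distributions in }\Omega.\tag{$\mathfrak C$}$$
Convex sets satisfy $(\mathfrak C)$. For smooth domains, $(\mathfrak C)$ is equivalent to mean convexity, as proved by Psaradakis [Ps] and by Lewis, Li and Li [LLL]. The constant $\theta^p$ is optimal, for instance, for convex domains and for smooth ones [MMP], [BFT].

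The Hardy-Sobolev-Maz'ya inequality asks for a positive lower bound on
$$\mathcal S(\Omega):=\inf_{u\in C_c^\infty(\Omega)\setminus\{0\}}\frac{I[u]}{\big(\int_\Omega|u|^{p^*}\mathrm dx\big)^{p/p^*}} .$$
Maz'ya [Mz] obtained one for the half space and $p=2$. Filippas, Maz'ya and Tertikas [FMzT] treated $p\ge2$ on smooth domains of finite inner radius satisfying $(\mathfrak C)$, with a bound depending on $\Omega$. On convex domains, a bound depending only on $n,p$ is due to Frank and Loss [FrL] for $p\ge2$, and to Banerjee, Kijaczko and Sahu [BKS] for $p<2$.

Much less is known about the value of $\mathcal S(\Omega)$. It never exceeds $S$, and the following result shows that equality can occur.

BENGURIA, FRANK, LOSS (2008) - *If $n=3$, $p=2$ and $\Omega$ is a half space or a ball, then $\mathcal S(\Omega)=S(3,2)$.*

See [BFrL] and also [MncS]. For $p=2$ and $n\ge4$, Tertikas and Tintarev [TT] proved that the half space constant is smaller than $S$. They also conjectured that all convex domains share the half space constant.

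The proofs for $(n,p)=(3,2)$ rest on conformal invariance, which is lost when $p\ne2$. As recorded in [BKS], this has remained the only pair for which the best constant is known, even in a half space. Nguyen [Ng] proved an $L^p$ Poincaré-Sobolev inequality with both constants sharp on hyperbolic space, but for $p\neq2$ it is not equivalent to the Euclidean inequality considered here.

## 1.3 Main results

### 1.3.1 Part I: The best constant

**Theorem I** *Let $1<p<n$. Assume that $p\ge\sqrt n+2$, or that*
$$(n+1)\Big[\Big(1+\frac1p\Big)^{\sigma}-1\Big]\ge\frac{n-p}{p-1}.\tag{1.3}$$
*If $\Omega$ satisfies $(\mathfrak C)$, then for all $u\in C_c^\infty(\Omega)$*
$$\int_\Omega|\nabla u|^p\mathrm dx\ \ge\ \Big(\frac{p-1}p\Big)^p\int_\Omega\frac{|u|^p}{d^p}\mathrm dx+S(n,p)\Big(\int_\Omega|u|^{p^*}\mathrm dx\Big)^{p/p^*}.\tag{1.4}$$

No smoothness, boundedness or finite inner radius is assumed. Condition (1.3) is of use in low dimensions. By Lemma A.1 it holds for $p\ge1.84$ if $n=2$, for $p\ge2.43$ if $n=3$, and for $p\ge2.91$ if $n=4$. Thus Theorem I covers an interval of exponents in every dimension.

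For large $p$ the range can be taken much closer to $n=p^2$.

**Theorem II** *If $\Omega$ satisfies $(\mathfrak C)$, then (1.4) also holds whenever $p\ge1000$ and $p<n\le p^2-2^{-p/5}$.*

The converse is a standard test function computation.

**Theorem III** *For every $\Omega$ we have $\mathcal S(\Omega)\le S(n,p)$. The inequality is strict if $p\le\sqrt n$.*

**Corollary** *Let $\Omega$ satisfy $(\mathfrak C)$.*

(i) *In the ranges of Theorems I and II, $\mathcal S(\Omega)=S(n,p)$. In particular, all convex and all mean convex domains have the same best constant as the half space.*

(ii) *If $p\ge1000$ is an integer and $n>p$, then $\mathcal S(\Omega)=S(n,p)$ if and only if $n<p^2$.*

Read from the side of §1.1, inequality (1.4) says that the whole Hardy term is a remainder in the sharp Sobolev inequality. In particular it gives the remainder $(\theta/\sup d)^p\int_\Omega|u|^p\mathrm dx$, even on domains of infinite volume.

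We do not determine the exact threshold between the two regimes. It is strictly larger than $\sqrt n$ (Remark 5.4). The exponent $p=2$ is covered by neither Theorem I nor Theorem II.

### 1.3.2 Part II: An isoperimetric inequality with weights

The main tool is the following $L^1$ estimate.

**Theorem IV** *Let $\Omega$ satisfy $(\mathfrak C)$. Let $a_0,\dots,a_m:(0,\infty)\to[0,\infty)$ be continuous, nonincreasing and piecewise $C^1$, and let $\beta_1,\dots,\beta_m\in[0,\pi/2]$. Set*
$$\alpha_0:=1+a_0,\qquad \alpha:=\alpha_0+\sum_{j=1}^ma_j\cos\beta_j .$$
*If $E\subset\subset\Omega$ is a smooth open set with $\mathcal L^n(E)=\omega_nR^n$, then*
$$\int_{\partial E}\Big(1+\sum_{j=0}^ma_j\Big)\mathrm dS\ \ge\ \int_E\Big[\frac nR\big(\alpha^{n-1}\alpha_0\big)^{1/n}-|a_0'|+\sum_{j=1}^m|a_j'|\sin\beta_j\Big]\mathrm dx,\tag{1.5}$$
*where all the weights are evaluated at $d(x)$.*

When all $a_j$ vanish, (1.5) is the isoperimetric inequality. Taking $a_0=0$, $m=1$, $\beta_1=\pi/2$, $a_1(t)=\lambda t^{1-s}$ with $s>1$, and letting $\lambda\to\infty$, gives the weighted $L^1$ Hardy inequality of [Ps, Theorem 4.9] for characteristic functions.

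The proof starts from Gromov's transport proof of the isoperimetric inequality [MS], in the form based on Brenier's map [Bre], [FMP]. Related methods give weighted inequalities in convex cones [CRS]. The new step is to truncate the component of the transport field along $\nabla d$. The truncated field depends nonlinearly on $\nabla d$, yet $(\mathfrak C)$ still controls it, because $\nabla d$ is constant along its own integral lines.

To pass from (1.5) to (1.4) we match the level sets of $u$ with those of $U$, in the spirit of [Tl] and [CNV].

# Chapter 2. Preliminary results

## 2.1 A vector field from mass transport

**Lemma 2.1.** *Let $F\subset\mathbb R^n$ be compact with $\mathcal L^n(F)<\omega_nR^n$. There is a smooth field $Z$ on $\mathbb R^n$ such that $|Z|\le1$, the matrix $DZ$ is symmetric and nonnegative, and $\det DZ\ge R^{-n}$ on $F$.*

**Proof.** Choose a bounded open set $G\supset F$ with $\mathcal L^n(G)\le\omega_nR^n$. By the theorems of Brenier and McCann ([Bre], [Mc]; see also [FMP]) there is a convex function $\phi$ on $\mathbb R^n$ with $|\nabla\phi|\le1$ whose pointwise Hessian $H$ satisfies $\det H=\omega_n/\mathcal L^n(G)$ a.e. in $G$.

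Let $Z=\nabla\phi*\varphi_\varepsilon$, where $\varphi_\varepsilon$ is a standard mollifier and $\varepsilon<\operatorname{dist}(F,\partial G)$. The singular part of $D^2\phi$ is nonnegative, so $DZ\ge H*\varphi_\varepsilon\ge0$. Since $\det^{1/n}$ is concave on nonnegative matrices, Jensen's inequality gives $(\det DZ)^{1/n}\ge1/R$ on $F$. ■

## 2.2 The extremal function

For $\xi\ge0$ set
$$\mathcal N(\xi):=\int_{\mathbb R^n}\min\{U^{p^*},(1+\xi)^{-n}\}\,\mathrm dx .$$

**Lemma 2.2.** *We have $\mathcal N'(\xi)=-n\omega_n\xi^{n\theta}(1+\xi)^{-n-1}$, and $\mathcal N(\xi)$ is comparable to $\xi^{-n/p}$ for large $\xi$. Moreover,*
$$\frac{p}{p^*}\,\gamma^{p-1}\int_0^\infty(\xi+n+1)\,|\mathcal N'(\xi)|\,\mathrm d\xi=\int_{\mathbb R^n}|\nabla U|^p\mathrm dx .\tag{2.1}$$

**Proof.** The set $\{U^{p^*}>(1+\xi)^{-n}\}$ is a ball of radius $\xi^\theta$. This gives the formula for $\mathcal N'$, and the behaviour at infinity follows by integration.

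Let $J=\int_0^\infty\xi^{n\theta}(1+\xi)^{-n}\mathrm d\xi$. On the sphere $|x|=\xi^\theta$ we have $|\nabla U|^p=\gamma^p\xi(1+\xi)^{-n}$, so the right hand side of (2.1) is $n\theta\omega_n\gamma^pJ$. The recursion for the Beta function gives
$$n\int_0^\infty\xi^{n\theta}(1+\xi)^{-n-1}\mathrm d\xi=\Big(\frac np-1\Big)J .$$
Hence the left hand side is $(n-p)\gamma^{p-1}\omega_n\frac npJ=n\theta\omega_n\gamma^pJ$. ■

# Chapter 3. The distance function

We use the following standard facts; see [Ps, §3.1] and [EvG, Chapter 6].

- If $d$ is differentiable at $x\in\Omega$ and $0\le\tau<d(x)$, then $d$ is differentiable at $x-\tau e(x)$, with value $d(x)-\tau$ and gradient $e(x)$.
- The function $d$ is locally semiconcave in $\Omega$. Hence $e$ is differentiable a.e. in the sense of Alexandrov, and its differential satisfies $D^2d\le d^{-1}\mathrm{Id}$.
- This pointwise Hessian is the density of the absolutely continuous part of the distributional Hessian. Under $(\mathfrak C)$, therefore, $\operatorname{tr}D^2d\le0$ a.e.
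- Each set $\{d=t\}$, $t>0$, has measure zero, since $|\nabla d|=1$ a.e. in $\Omega$.

Condition $(\mathfrak C)$ says that $\int\nabla\eta\cdot e\,\mathrm dx\ge0$ for nonnegative test functions $\eta$. We need to let $\eta$ depend on $e$ as well. The next lemma is a form of the familiar integration along normal rays; compare [CM].

**Lemma 3.1.** *Let $\Omega$ satisfy $(\mathfrak C)$. Let $\eta(x,v)\ge0$ be continuous on $\mathbb R^n\times\mathbb S^{n-1}$, Lipschitz in $x$ uniformly in $v$, and zero for $x$ outside a compact subset of $\Omega$. If*
$$\dot\eta(x):=\lim_{\tau\downarrow0}\frac{\eta(x,e(x))-\eta(x-\tau e(x),e(x))}{\tau}$$
*exists for a.e. $x\in\Omega$, then $\int_\Omega\dot\eta\,\mathrm dx\ge0$.*

**Proof.** Choose $\delta>0$ so that $\eta(x,\cdot)=0$ whenever $d(x)\le2\delta$, and let $0<\tau<\delta/n$. Let $A$ be the set of points with $d>\delta$ at which $e$ exists and is differentiable, and $\operatorname{tr}D^2d\le0$.

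Set $T(x)=x-\tau e(x)$ on $A$. Since $e(T(x))=e(x)$, the map $T$ is injective.

At a point of $A$, let $P$ be the sum of the positive eigenvalues of $D^2d$, and let $N$ be the sum of the moduli of the negative ones. Then $P\le n/\delta$ and $N\ge P$, so
$$\det DT\ge(1-\tau P)(1+\tau N)\ge1-\tau^2n^2/\delta^2 .$$
The area formula for injective, approximately differentiable maps [AGS, §5.5], applied to the function $x\mapsto\eta(x,e(x))$, yields
$$\Big(1-\frac{\tau^2n^2}{\delta^2}\Big)\int_A\eta(x-\tau e(x),e(x))\,\mathrm dx\le\int_\Omega\eta(x,e(x))\,\mathrm dx .$$
The integrand on the left vanishes a.e. in $\Omega\setminus A$. Rearrange, divide by $\tau$, and let $\tau\downarrow0$ using dominated convergence. ■

# Chapter 4. Isoperimetric inequalities with weights

In this chapter we prove Theorem IV. Fix a nonnegative $f\in C_c^\infty(\Omega)$ whose support has measure less than $\omega_nR^n$. Let $Z$ be given by Lemma 2.1 for this support, and put
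$$q:=(DZ\,e)\cdot e\ge0 .$$

**Lemma 4.1.** *Let $\Omega$ satisfy $(\mathfrak C)$, let $a=a(d)$ be a weight as in Theorem IV, and let $\beta\in[0,\pi/2]$. Then*
$$\int_\Omega a|\nabla f|\,\mathrm dx\ge\int_\Omega f\,\big[a\operatorname{div}Z-|a'|\big]\mathrm dx,\tag{4.1}$$
$$\int_\Omega a|\nabla f|\,\mathrm dx\ge\int_\Omega f\,\big[a\,(\operatorname{div}Z-q)\cos\beta+|a'|\sin\beta\big]\mathrm dx.\tag{4.2}$$

**Proof.** Integration by parts gives
$$-\int_\Omega a\,\nabla f\cdot Z\,\mathrm dx=\int_\Omega f\,[a\operatorname{div}Z+a'\,Z\cdot e]\,\mathrm dx,\tag{4.3}$$
and (4.1) follows from $|Z|\le1$.

For (4.2) define
$$b:=\big((Z\cdot e)\cos\beta+\sin\beta\big)_+,\qquad Y:=Z\cos\beta-b\,e .$$
Where $b=0$ we have $Y=Z\cos\beta$. Where $b>0$ we have $Y=(Z-(Z\cdot e)e)\cos\beta-e\sin\beta$. In both cases
$$|Y|\le1,\qquad Y\cdot e\le-\sin\beta .\tag{4.4}$$
Apply Lemma 3.1 to
$$\eta(x,v)=f(x)\,a(d(x))\,\big((Z(x)\cdot v)\cos\beta+\sin\beta\big)_+ .$$
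The one-sided derivative of the last factor along the ray exists and equals either $0$ or $q\cos\beta$. Hence
$$\dot\eta\le ab\,\nabla f\cdot e+fa'b+faq\cos\beta\quad\text{a.e.},$$
and therefore
$$\int_\Omega ab\,\nabla f\cdot e\,\mathrm dx\ge-\int_\Omega f\,[a'b+aq\cos\beta]\,\mathrm dx .$$
Add (4.3), multiplied by $\cos\beta$, to obtain
$$-\int_\Omega a\,\nabla f\cdot Y\,\mathrm dx\ge\int_\Omega f\,\big[a(\operatorname{div}Z-q)\cos\beta+a'\,Y\cdot e\big]\mathrm dx .$$
Since $a'\le0$, inequality (4.2) follows from (4.4). ■

**Proof of Theorem IV.** Add (4.1) for $a=\alpha_0$ and (4.2) for $(a,\beta)=(a_j,\beta_j)$, $j=1,\dots,m$. The terms containing $DZ$ sum to
$$\alpha(\operatorname{div}Z-q)+\alpha_0q=\operatorname{tr}(\mathcal Q\,DZ),\qquad \mathcal Q:=\alpha(\mathrm{Id}-e\otimes e)+\alpha_0\,e\otimes e .$$
Both matrices are symmetric and nonnegative. So on the support of $f$
$$\operatorname{tr}(\mathcal Q\,DZ)\ge n(\det\mathcal Q\,\det DZ)^{1/n}\ge\frac nR(\alpha^{n-1}\alpha_0)^{1/n}.$$
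This proves (1.5) with $|\nabla f|\,\mathrm dx$ in place of the surface measure and $f\,\mathrm dx$ in place of the volume measure on $E$.

Now let $E$ be as in the theorem and let $R'>R$. For small $\varepsilon$ the function $f=\chi_E*\varphi_\varepsilon$ is allowed with the radius $R'$, and $|\nabla f|$ is bounded by the mollification of the surface measure of $\partial E$. Let $\varepsilon\downarrow0$ and then $R'\downarrow R$. ■

# Chapter 5. Hardy-Sobolev inequalities with both constants sharp

## 5.1 Reduction to one variable

**Definition 5.1.** A *profile* consists of the following data.

- A continuous, nondecreasing, piecewise $C^1$ function $\Psi=1+\psi$ on $[0,\infty)$. We require that $\psi(0)=0$, that $\Psi(z)-z$ is constant for large $z$, and that $\Theta:=\Psi-z\Psi'>0$.
- A partition of $(0,\infty)$ into intervals $J_0,\dots,J_m$, where $J_0$ may be empty.
- Angles $\beta_1,\dots,\beta_m\in[0,\pi/2]$.

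Given a profile, we set
$$A_j(z):=\int_{(0,z)\cap J_j}(\Psi^\theta)',\qquad \alpha_0:=1+A_0,\qquad \alpha:=\alpha_0+\sum_{j\ge1}A_j\cos\beta_j,$$
$$M:=(\alpha^{n-1}\alpha_0\Theta)^{1/(n+1)} .$$
We also set $\kappa:=-1$ on $J_0$, and $\kappa:=\sin\beta_j$ on $J_j$ for $j\ge1$. The profile is *admissible* if, for all but finitely many $z>0$, we have $M\ge1$ and
$$(n+1)(M-1)+\gamma p\,\kappa\,z\psi'\Big(\frac z\Psi\Big)^{1/p}\ \ge\ n\psi-pz\psi'+\gamma z .\tag{5.1}$$

**Proposition 5.2.** *If an admissible profile exists for the pair $(n,p)$, then (1.4) holds on every $\Omega$ satisfying $(\mathfrak C)$.*

**Proof.** Replace $u\not\equiv0$ by $|u|$, which is Lipschitz, and smooth where it is positive. Normalize it so that $\int_\Omega u^{p^*}\mathrm dx=\mathcal N(0)$. It is enough to show that $I[u]\ge\int_{\mathbb R^n}|\nabla U|^p\mathrm dx$.

For $0<k<k_*:=\max u$ let $E_k=\{u>k\}$, and define $R=R(k)$ by $\mathcal L^n(E_k)=\omega_nR^n$. By Sard's theorem, $E_k$ is smooth for a.e. $k$.

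*Step 1: matching the levels.* Define $\xi=\xi(k)>0$ by
$$\mathcal N(\xi)=\int_\Omega\min\{u,k\}^{p^*}\mathrm dx .$$
Then $\xi$ is locally Lipschitz and decreases from $\infty$ to $0$ on $(0,k_*)$. For a.e. $k$,
$$\mathcal N'(\xi)\,\xi'=p^*k^{p^*-1}\mathcal L^n(E_k).\tag{5.2}$$
Define $g,\zeta,\rho>0$ by
$$g^p=\gamma^pk^{p^*}\xi,\qquad \zeta=1+\frac1\xi,\qquad R=\rho\,k^{-p^*/n}\frac{\xi^\theta}{1+\xi}.$$
(For $u=U$ one has $\rho=1$, and $g=|\nabla U|$ on $\{U=k\}$.)

By (5.2) and Lemma 2.2, $k\xi'=-\frac{p}{n-p}(1+\xi)\rho^n$. Consequently
$$k\,(g^p)'=\frac p{n-p}\,g^p\,(n-\zeta\rho^n),\qquad \frac kR=\frac{\zeta g}{\gamma\rho}.\tag{5.3}$$
Lemma 2.2 also gives $\xi=O(k^{p-p^*})$ as $k\downarrow0$. Thus $k^{p^*-1}\xi$ is integrable, and after an integration by parts so is $k^{p^*}|\xi'|$. It follows that $g^p$ is absolutely continuous on $[0,k_*]$ and vanishes at $k=0$.

*Step 2: Young's inequality.* For $x\in\Omega$ put
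$$z=z(k,x):=\Big(\frac{\theta k}{g\,d(x)}\Big)^p,\qquad W:=p\,g^{p-1}\Psi(z)^\theta,\qquad h:=g^p\big[(p-1)\Psi(z)+z\big].$$
The function $(s,t)\mapsto s\Psi(t/s)$ has the bounded partial derivatives $\Theta$ and $\Psi'$, and $g^pz=(\theta k/d)^p$. So $W$ and $h$ extend continuously to $0\le k\le k_*$, the function $h$ is absolutely continuous in $k$ with $h(0,x)=0$, and $\partial_kh$ is integrable on $(0,k_*)\times\operatorname{sprt}\{u\}$.

Young's inequality gives
$$|\nabla u|^p-\theta^p\frac{u^p}{d^p}\ge W(u,x)|\nabla u|-h(u,x).$$
By the co-area formula and Fubini's theorem,
$$I[u]\ge\int_0^{k_*}\Big(\int_{\partial E_k}W\,\mathrm dS-\int_{E_k}\partial_kh\,\mathrm dx\Big)\mathrm dk .\tag{5.4}$$
Level sets of $d$ are null, so the exceptional values of $z$ are avoided for a.e. $(k,x)$. The chain rule and (5.3) then give
$$k\,\partial_kh=\frac{pg^p}\gamma\Big[(n-\zeta\rho^n)\Theta+(n-p)z\psi'+\gamma z\Big].\tag{5.5}$$

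*Step 3: the isoperimetric inequality.* For fixed $k$, the quantity $z$ is a decreasing function of $d$. We may therefore apply Theorem IV with $a_j=A_j(z)$. Here $1+\sum_j a_j=\Psi(z)^\theta$, and
$$\Big|\frac{\partial}{\partial d}\Psi(z)^\theta\Big|=\frac{p\theta}{d}\,z\psi'\,\Psi^{-1/p}=\frac{pg}{k}\,z\psi'\Big(\frac z\Psi\Big)^{1/p}.$$
Using the second identity in (5.3), we obtain $\int_{\partial E_k}W\,\mathrm dS\ge\int_{E_k}\ell\,\mathrm dx$, where
$$k\,\ell=\frac{pg^p}\gamma\Big[\frac{n\zeta}\rho(\alpha^{n-1}\alpha_0)^{1/n}+\gamma p\,\kappa\,z\psi'\Big(\frac z\Psi\Big)^{1/p}\Big].\tag{5.6}$$

*Step 4: eliminating $\rho$.* By the arithmetic-geometric mean inequality, and since $M\ge1$ and $\zeta\ge1$,
$$\zeta\Big[\frac n\rho(\alpha^{n-1}\alpha_0)^{1/n}+\rho^n\Theta\Big]\ge(n+1)\zeta M\ge(n+1)M+\frac{n+1}\xi .$$
Also $n\Theta+(n-p)z\psi'=n+n\psi-pz\psi'$. Subtracting (5.5) from (5.6) and using (5.1), we find
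$$k(\ell-\partial_kh)\ge\frac{pg^p}\gamma\Big(1+\frac{n+1}\xi\Big)=p\gamma^{p-1}k^{p^*}(\xi+n+1).$$
The right hand side does not depend on $x$. Insert it in (5.4) and change variables by (5.2):
$$I[u]\ge p\gamma^{p-1}\int_0^{k_*}(\xi+n+1)k^{p^*-1}\mathcal L^n(E_k)\,\mathrm dk=\frac p{p^*}\gamma^{p-1}\int_0^\infty(\xi+n+1)|\mathcal N'(\xi)|\,\mathrm d\xi .$$
By (2.1) this equals $\int_{\mathbb R^n}|\nabla U|^p\mathrm dx$. ■

It remains to construct admissible profiles. We will use two elementary facts repeatedly: $n-p+\gamma=\gamma p$, and Bernoulli's inequality in the form
$$z\Big(\frac z{z+c}\Big)^{1/p}\ge z-\frac cp\qquad(z,c>0).\tag{5.7}$$

## 5.2 Proof of Theorem I

In this section $J_0=\emptyset$, so $\alpha_0=1$.

**Case 1: (1.3) holds.** Take $\psi(z)=z$, with $J_1=(0,1/p]$, $\beta_1=0$, and $J_2=(1/p,\infty)$, $\beta_2=\pi/2$. Then $\Theta=1$, $M\ge1$, and the right hand side of (5.1) is $\gamma pz$.

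On $J_1$ the left hand side is $(n+1)[(1+z)^\sigma-1]$. This function is concave, vanishes at $0$, and is at least $\gamma$ at $z=1/p$ by (1.3). So (5.1) holds on $J_1$.

On $J_2$ the function $M$ is constant. By (1.3) and (5.7) the left hand side is at least $\gamma+(\gamma pz-\gamma)$. The profile is therefore admissible.

**Case 2: $n\le(p-2)^2$.** If $p\le6$ or $n\le15$, then (1.3) holds by Lemma A.1-(ii). So assume $p\ge6$ and $n\ge16$. Then
$$\gamma\le p-4,\qquad D:=(n-1)\theta-(n-p)=\frac{p^2-p+1-n}p\ge3\theta\ge\frac52 .$$
Set
$$K=1+\frac\gamma2,\qquad z_1=\frac1{pK},\qquad z_2=z_1+\frac{2.4}p .$$
Let $\psi(z)=Kz$ for $z\le z_1$. For $z\ge z_1$ let $\Psi(z)=z+c$, where $c=1+(K-1)z_1\in(1,7/6)$. Choose
$$\beta_1=0\ \text{ on }(0,z_1],\qquad \sin\beta_2=\tfrac45\ \text{ on }(z_1,z_2],\qquad \beta_3=\tfrac\pi2\ \text{ on }(z_2,\infty).$$
Since $\Theta\ge1$, we have $M\ge1$ and
$$(n+1)(M-1)\ge Q(z):=(n+1)\big(\alpha^{(n-1)/(n+1)}-1\big).$$

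*The interval $(0,z_1]$.* Here $\alpha=\Psi^\theta$ and $\psi\le1/p$. Also $(n-1)(1-\sigma)\le n/p+2\le p$. Taylor's formula gives
$$Q\ge(n-1)\theta\,\psi\Big(1-\frac{1-\sigma}2\psi\Big)\ge\Big[(n-1)\theta-\frac12\Big]\psi\ge(n-p+2)\psi .$$
The right hand side of (5.1) is $(n-p+\gamma/K)\psi$, and $\gamma/K<2$. So (5.1) holds here.

Using this estimate at $z_1$, we see that for $z>z_1$ the right hand side of (5.1) satisfies
$$n\psi-pz+\gamma z\le Q(z_1)+\tfrac12\gamma pz_1+\gamma p(z-z_1).\tag{5.8}$$

*The interval $(z_1,z_2]$.* Since $K\le(p-2)/2$ and $p\ge6$,
$$\frac z\Psi\ge\frac1{K(p+1)}\ge\frac2{(p-2)(p+1)}\ge14^{-p/6}.$$
Hence $\kappa\,(z/\Psi)^{1/p}\ge\frac45\cdot0.64>0.51$.

Next we estimate $Q'$. We have $\gamma(1-0.06p)\le(p-4)(1-0.06p)_+<5/2\le D$. Therefore
$$(n-1)\theta=\gamma p-\gamma+D\ge0.94\,\gamma p .$$
Moreover $\Psi\le1+3.4/6$ and $1-\sigma\le\frac16+\frac2{17}$, so $\Psi^{1-\sigma}<1.14$. As $\alpha\le\Psi^\theta$ and $\alpha'=\frac35\theta\Psi^{-1/p}$, we get
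$$Q'\ge\tfrac35(n-1)\theta\,\Psi^{\sigma-1}\ge0.49\,\gamma p .\tag{5.9}$$
The left hand side of (5.1) is thus at least $Q(z_1)+0.49\gamma p(z-z_1)+0.51\gamma pz$. This exceeds the bound in (5.8).

*The interval $(z_2,\infty)$.* Here $Q$ is constant. By (5.9) it is at least $Q(z_1)+1.176\gamma$, which exceeds $Q(z_1)+\gamma c$. By (5.7) the left hand side of (5.1) is at least $Q(z_1)+\gamma pz$. Again this exceeds the bound in (5.8).

The profile is admissible, and Proposition 5.2 completes the proof. ■

## 5.3 Proof of Theorem II

By Theorem I we may assume $n\ge p^2/3$. Set $\delta=2^{-p/5}/p$. Then
$$\gamma<p,\qquad n\theta-(n-p)=\frac{p^2-n}p\ge\delta .\tag{5.10}$$
Define
$$K=\frac{4p}\delta,\quad z_0=\Big(\frac\delta{4p^2}\Big)^p,\quad z_1=2^{-p},\quad z_2=16p^{10}2^{-p/5},\quad z_3=\frac1{100},$$
$$\psi(z)=\begin{cases}Kz,&0\le z\le z_0,\\ Kz\,(z/z_0)^{1/p},&z_0\le z\le z_1,\\ 2\sqrt{z_2z},&z_1\le z\le z_2,\\ z+z_2,&z\ge z_2 .\end{cases}$$
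The function $\psi$ is continuous, with $\psi(z_1)=8p^52^{-3p/5}$. For $p\ge1000$ we have $z_0<z_1<z_2<10^{-3}$, and
$$n\psi\le\delta/2\quad\text{on }[0,z_1].\tag{5.11}$$
Take $J_0=(0,z_0]$, and
$$\beta_1=0\ \text{ on }(z_0,z_1],\qquad \tan\beta_2=\tfrac14\ \text{ on }(z_1,z_3],\qquad \beta_3=\tfrac\pi2\ \text{ on }(z_3,\infty).$$
Let $F$ denote the left hand side of (5.1) minus its right hand side. We will use
$$(n+1)(M-1)\ge(n+1)\log M=(n-1)\log\alpha+\log\alpha_0+\log\Theta .$$
Outside $(z_0,z_1]$ we have $\Theta\ge1$, and so $M\ge1$.

*The interval $(0,z_0]$.* Here $\alpha=\alpha_0=\Psi^\theta$, $\Theta=1$ and $\kappa=-1$. By (5.10) and (5.11),
$$\frac F\psi\ge n\theta\Big(1-\frac\psi2\Big)-\gamma pz_0^{1/p}-(n-p)-\frac\gamma K\ge\delta-\frac{3\delta}4>0 .$$

*The interval $(z_0,z_1]$.* Here $\alpha=\Psi^\theta$, $z\psi'=(1+1/p)\psi$, $\Theta=1-\psi/p$ and $\kappa=0$. Thus
$$\frac{(n+1)\log M}\psi\ge(n-1)\theta-\frac1p-n\psi=n\theta-1-n\psi\ge n-p-1+\frac\delta2 .$$
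In particular $M\ge1$. The right hand side of (5.1) is at most $(n-p-1+\gamma/K)\psi$, and $\gamma/K\le\delta/4$. So $F\ge0$.

*The interval $(z_1,z_3]$.* Here $z\le\psi\le0.011$, $z\psi'\ge\psi/2$ and $z^{1/p}\ge1/2$. Also
$$\alpha\ge1+(\Psi^\theta-1)\cos\beta_2\ge\Psi^{\theta\cos\beta_2}.\tag{5.12}$$
Since $p\ge1000$ and $n\ge p^2/3$, we have $(n-1)\theta\ge0.998n$, $\gamma p\ge0.997n$ and $\gamma\le0.002n$. Therefore
$$\frac F\psi\ge0.99\,n\Big(\cos\beta_2+\frac14\sin\beta_2\Big)-n-\gamma\ge\Big(0.99\,\frac{\sqrt{17}}4-1.002\Big)n>0 .$$

*The interval $(z_3,\infty)$.* Here $\alpha=\alpha(z_3)$, and (5.12) gives $(n-1)\log\alpha\ge0.009n$. The right hand side of (5.1) is $\gamma pz+nz_2$. By (5.7),
$$F\ge0.009n-\gamma(1+z_2)-nz_2>0 .$$

The profile is admissible, and Proposition 5.2 applies. ■

## 5.4 Optimality of the constant and of the range

**Proof of Theorem III.** After a translation and a dilation we may assume $\overline B_2(0)\subset\Omega$. Let $\phi\in C_c^\infty(B_2(0))$ satisfy $0\le\phi\le1$ and $\phi=1$ on $B_1(0)$. Set
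$$u_\varepsilon(x)=\phi(x)\,\varepsilon^{-(n-p)/p}\,U(x/\varepsilon).$$
These Lipschitz functions can be used as test functions, by mollification. On $B_2\setminus B_1$ both $u_\varepsilon$ and $\nabla u_\varepsilon$ are $O(\varepsilon^{\gamma/p})$. Hence, as $\varepsilon\downarrow0$,
$$\int_\Omega|\nabla u_\varepsilon|^p\mathrm dx\le\int_{\mathbb R^n}|\nabla U|^p\mathrm dx+O(\varepsilon^\gamma),\qquad \int_\Omega u_\varepsilon^{p^*}\mathrm dx=\int_{\mathbb R^n}U^{p^*}\mathrm dx-O(\varepsilon^{n/(p-1)}).$$
This shows that $\mathcal S(\Omega)\le S$. Moreover, with $c=c(\Omega,p)>0$,
$$\int_\Omega\frac{u_\varepsilon^p}{d^p}\mathrm dx\ge c\,\varepsilon^p\int_{B_{1/\varepsilon}}U^p\mathrm dx .$$
If $n>p^2$, then $\gamma>p$ and the last expression is at least $c'\varepsilon^p$. If $n=p^2$, then $\gamma=p$ and it is at least $c'\varepsilon^p\log(1/\varepsilon)$. In both cases it dominates the two error terms, so $\mathcal S(\Omega)<S$. ■

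The Corollary follows at once from Theorems I, II and III.

**Remark 5.3.** At $z=0$, a profile with $J_0=(0,z_0]$ and $\psi=Kz$ satisfies (5.1) to first order exactly when $K(p^2-n)\ge\gamma p$. Thus the threshold of Theorem III is also visible in the differential inequality. □

**Remark 5.4.** Fix $n$ and $\Omega$. At $p=\sqrt n$, Theorem III provides a function that violates (1.4). Both sides of (1.4) are continuous in $p$, so the same function violates it for $p$ slightly larger than $\sqrt n$. A gap below $n=p^2$ is therefore unavoidable in Theorem II. □

# Appendix

## A calculus lemma

**Lemma A.1.** *Let $1<p<n$. Condition (1.3) holds in each of the following cases.*

(i) $n(5p-2)\le2p^3-p^2+4p-2$. *This covers $n=2$, $p\ge1.84$; $n=3$, $p\ge2.43$; and $n=4$, $p\ge2.91$.*

(ii) $n(4p-1)\le2p(p^2-p+1)$. *This covers $p\ge\sqrt n+2$ whenever $p\le6$ or $n\le15$.*

**Proof.** (i) The left hand side of (1.3) is at least
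$$(n-1)\theta\log\Big(1+\frac1p\Big)\ge\frac{2(n-1)\theta}{2p+1}.$$
The hypothesis says exactly that this is at least $\gamma$. The function $2p^3-p^2+4p-2-n(5p-2)$ is convex for $p\ge1$ and negative at $p=1$. It is positive at the three listed values, and hence beyond them.

(ii) We have $(n-1)(1-\sigma)\le n/p+2$. By Taylor's formula the left hand side of (1.3) is at least
$$\frac{(n-1)\theta}p\Big(1-\frac{1-\sigma}{2p}\Big)\ge\frac{p-1}{p^2}\Big(n-1-\frac1p-\frac n{2p^2}\Big).$$
So (1.3) holds if
$$n\Big(2p-1+\frac{(p-1)^2}{2p^2}\Big)\le p^3-(p-1)^2\Big(1+\frac1p\Big).$$
The left hand side here is at most $n(2p-\frac12)$, and the right hand side is at least $p^3-p^2+p$. This proves the first claim.

Now let $p\ge\sqrt n+2$, so that $p>3$. If $p\le6$, the hypothesis follows from $2p^3-15p^2+18p-4\le0$. This holds on $[3,6]$, because the cubic is convex there and negative at both ends. If $p>6$ and $n\le15$, the hypothesis follows from $2n\le p^2-p+1$. ■
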